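\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Snowflakes and expanders in products of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
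\keywords{Flat torus, Alexandrov space, snowflake universality, nonlinear spectral gap}
\subjclass[2020]{53C23 (primary), 46B85, 05C48, 11H31 (secondary)}

\begin{document}

\begin{abstract}
Andoni, Naor and Neiman asked whether the Pythagorean product of the flat tori of Khot and Naor admits expanders, whether it is snowflake universal, and whether it embeds in a weak sense into a Banach space of nontrivial type. The first two answers turn out to depend on the lattices, and we locate the threshold. If the ratio of diameter to injectivity radius is bounded, then expanders exist. If it may grow, however slowly, then the product can contain the square root of every finite metric isometrically. A quasisymmetric embedding into a space of nontrivial type never exists, nor does a coarse or uniform one when the diameters tend to infinity subpolynomially. Our expanders also work for closed manifolds of bounded geometry, uniformly in the dimension.
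\end{abstract}

\maketitle

\section{Introduction}

This paper is about flat tori of large dimension and their infinite products. These are among the simplest Alexandrov spaces of non-negative curvature, and yet they display the following phenomenon:
\begin{quotation}
A space can be Euclidean near every point and still be very far from all subsets of Hilbert space.
\end{quotation}
In precise terms, Khot--Naor~\cite{KN} found lattices $\Lambda_n\subset\R^n$ such that every embedding of $\R^n/\Lambda_n$ into Hilbert space, or even into $L_1$, has distortion at least a constant times $\sqrt n$. For upper bounds, see \cite{HR,ART}. The Pythagorean product
\begin{equation}\label{eq:T}
\T:=\Bigl(\bigoplus_{n=1}^\infty\R^n/\Lambda_n\Bigr)_2
\end{equation}
is therefore a non-negatively curved space with poor embedding properties.

Andoni--Naor--Neiman~\cite{ANN} found a more extreme example. They proved that the quadratic Wasserstein space $P_2(\R^3)$ contains $(X,\sqrt d)$ almost isometrically for every finite metric space $(X,d)$. As a result, it has no expanders and does not embed, even weakly, into a Banach space of nontrivial type. In \cite[Section 1]{ANN} they asked how $\T$ compares with it.
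\begin{enumerate}
\item[(Q1)] Is there a sequence of bounded degree expanders with respect to $\T$?
\item[(Q2)] Does $\T$ admit a uniform, coarse or quasisymmetric embedding into a Banach space of nontrivial type?
\item[(Q3)] Is $\T$ $1/2$-snowflake universal?
\end{enumerate}
They expected a positive answer to (Q1) and a negative answer to (Q3).

The theorem of Khot--Naor applies to every sequence of lattices satisfying a condition on the duals (Definition~\ref{def:KN}), and we study the questions for all such sequences. We shall see that both expectations are correct when the diameter of each torus is at most a fixed multiple of its injectivity radius. Both can fail once the ratio is allowed to tend to infinity, at any prescribed rate. The answer to (Q2) is negative. For coarse and uniform embeddings this necessarily involves a condition on the scales of the factors; see Corollary~\ref{cor:E} and Remark~\ref{rem:scale}.

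Among the works that followed \cite{ANN}, the closest to ours are those of Zolotov. He showed that compact flat manifolds have Markov type $2$ with constant $1$ \cite{Zo1}, and that finite subsets of $P_2(\R^3)$ embed almost isometrically into compact flat manifolds \cite{Zo2}. The latter manifolds are not required to be tori. On the other side, Eskenazis--Mendel--Naor~\cite{EMN} proved that no space of non-positive curvature is snowflake universal.

Sections~\ref{sec:def} and \ref{sec:prop} fix the terminology and recall some facts on lattices. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains the lemmas needed for their proofs, which occupy Sections~\ref{sec:C}--\ref{sec:A}. Two applications conclude the paper. General references are \cite{BBI} for metric geometry and \cite{CS} for lattices.

\section{Definitions}\label{sec:def}

All lattices have full rank. For a lattice $\Lambda\subset\R^n$, we write $T_\Lambda:=\R^n/\Lambda$ for the flat torus, equipped with its Haar probability measure, and $\Lambda^*$ for the dual lattice. We put
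$$\lambda(\Lambda):=\min_{v\in\Lambda\setminus\{0\}}|v|,\qquad
\mu(\Lambda):=\max_{x\in\R^n}\dist(x,\Lambda),\qquad
\rho(\Lambda):=\frac{\mu(\Lambda)}{\lambda(\Lambda)}.$$
Thus $T_\Lambda$ has injectivity radius $\lambda(\Lambda)/2$ and diameter $\mu(\Lambda)$, and $\rho(\Lambda)\ge1/2$.

\begin{defi}\label{def:KN}
A sequence of lattices $\Lambda_n\subset\R^n$, $n\ge1$, is a \textit{Khot--Naor sequence} if $\sup_n\rho(\Lambda_n^*)<\infty$. Its \textit{product} \eqref{eq:T} consists of all $(x_n)\in\prod_nT_{\Lambda_n}$ with $\sum_nd(x_n,0)^2<\infty$, and has the metric $(\sum_nd(x_n,y_n)^2)^{1/2}$.
\end{defi}

This is the hypothesis used in \cite{KN}, where the distortion of $T_\Lambda$ in $L_1$ is bounded below by a constant times $\sqrt n/\rho(\Lambda^*)$.

\begin{defi}
Let $(Y,d)$ be a metric space.
\begin{enumerate}
\item For $\theta\in(0,1]$, we call $Y$ \textit{$\theta$-snowflake universal} if the spaces $(X,d_X^\theta)$, with $(X,d_X)$ a finite metric space, embed into $Y$ with uniformly bounded distortion.
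\item Regular graphs $G_j=(V_j,E_j)$ of a fixed degree, with $|V_j|\to\infty$, are \textit{expanders with respect to $Y$}, with constant $\gamma$, if
\begin{equation}\label{eq:exp}
\frac1{|V_j|^2}\sum_{u,v\in V_j}d(f(u),f(v))^2\le\frac\gamma{|E_j|}\sum_{\{u,v\}\in E_j}d(f(u),f(v))^2
\end{equation}
for all $j$ and all $f:V_j\to Y$.
\end{enumerate}
\end{defi}

Inequality~\eqref{eq:exp} is preserved by dilations and Pythagorean products. It is incompatible with $\theta$-snowflake universality for every $\theta$, because the typical graph distance in $G_j$ tends to infinity.

A map $f$ between metric spaces is a \textit{coarse embedding} if
$$\theta_-(d(x,y))\le d(f(x),f(y))\le\theta_+(d(x,y))$$
for non-decreasing functions $\theta_\pm:[0,\infty)\to[0,\infty)$ with $\theta_-(t)\to\infty$ as $t\to\infty$. An injection $f$ is a \textit{uniform embedding} if $f$ and $f^{-1}$ are uniformly continuous. It is a \textit{quasisymmetric embedding} if
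$$\frac{d(f(x),f(y))}{d(f(x),f(z))}\le\zeta\Bigl(\frac{d(x,y)}{d(x,z)}\Bigr)$$
for all distinct $x,y,z$, where $\zeta(t)\to0$ as $t\to0$.

Our construction of expanders will use only the local geometry of the target.

\begin{defi}
Let $\epsilon\in[0,1]$. An \textit{$\epsilon$-chart} of a metric space $Y$ is a subset $U\subset Y$ together with a bijection $x\mapsto\bar x$ from $U$ onto a convex subset of a Hilbert space, such that
$$|\bar x-\bar y|\le d(x,y)\le(1+\epsilon)|\bar x-\bar y|\qquad\text{for }x,y\in U.$$
The \textit{mean in $U$} of a finitely supported random point $Z\in U$ is the point $m\in U$ with $\bar m=\E\bar Z$. We call $Y$ \textit{$\epsilon$-flat} if every closed ball of radius $1$ is contained in an $\epsilon$-chart.
\end{defi}

\begin{ex}\label{ex:flat}
The torus $T_\Lambda$ is $0$-flat if $\lambda(\Lambda)\ge4$. Next, let $M$ be a complete Riemannian manifold with $|\sec|\le1$ and injectivity radius at least $1$. By Rauch's theorem, its exponential maps have distortion $1+O(r^2)$ on balls of small radius $r$, uniformly in the dimension. Hence for every $\epsilon>0$ there is $R\ge1$, depending only on $\epsilon$, such that $M$ dilated by $R$ is $\epsilon$-flat.
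\end{ex}

\section{Properties of flat tori}\label{sec:prop}

We shall use two classical theorems.

\begin{thm}[Banaszczyk~\cite{Ba}]\label{thm:Ba}
Every lattice $\Lambda\subset\R^n$ satisfies $\mu(\Lambda)\lambda(\Lambda^*)\le n/2$.
\end{thm}

\begin{thm}[Conway--Thompson, see {\cite[Chapter II]{MH}}]
There is $c_0\in(0,1]$ such that for every $n$ there exists a lattice $\Theta_n=\Theta_n^*\subset\R^n$ with $\lambda(\Theta_n)\ge c_0\sqrt n$.
\end{thm}

The lattice $\Theta_n$ has covolume $1$, and Theorem~\ref{thm:Ba} gives
\begin{equation}\label{eq:CT}
\frac{c_0}2\sqrt n\le\mu(\Theta_n)\le\frac{\sqrt n}{2c_0}.
\end{equation}
So $(\Theta_n)$ is a Khot--Naor sequence for which $\rho(\Theta_n)$ is bounded as well.

The unit ball of $\R^n$ has volume at most $(2\pi e/n)^{n/2}$. Hence a uniform random point $x\in T_\Lambda$ satisfies
\begin{equation}\label{eq:vol}
\mathbb P\bigl(d(x,0)\le r\bigr)\le\Bigl(\frac{2\pi e}n\Bigr)^{n/2}\frac{r^n}{\det\Lambda}.
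\end{equation}
Apply this to $\Lambda^*$ with radius $\mu(\Lambda^*)$ to bound $\det\Lambda^*=1/\det\Lambda$. It follows that the probability in \eqref{eq:vol} is at most $(2\pi e\,r\mu(\Lambda^*)/n)^n$. Since $2\pi e<18$, this and Theorem~\ref{thm:Ba} prove the following (cf.~\cite{KN}).

\begin{prop}\label{prop:r}
Put $r(\Lambda):=n/(36\mu(\Lambda^*))$. Every closed ball of radius $r(\Lambda)$ in $T_\Lambda$ has measure at most $1/2$, and
$$r(\Lambda)\le\mu(\Lambda)\le18\rho(\Lambda^*)r(\Lambda).$$
\end{prop}

\section{Statement of the main theorems}\label{sec:main}

There is one theorem for each of the three questions.

\begin{mthm}\label{thm:A}
There are a constant $\gamma_0$ and a sequence $(G_j)$ of regular graphs of a fixed degree with the following property. For every $10^{-6}$-flat metric space $(Y,d)$, the graphs $G_j$ are expanders with respect to $(Y,\min\{d,1\})$ with constant $\gamma_0$.
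\end{mthm}

\begin{mthm}\label{thm:B}
For every Banach space $B$ of nontrivial type there is $\alpha>0$ with the following property. Let $n\ge2$, let $\Lambda\subset\R^n$ be a lattice, and let $f\in L_2(T_\Lambda;B)$. Then there is $h\in\R^n$ with $|h|\le51\rho(\Lambda^*)n^{-\alpha}r(\Lambda)$ such that
\begin{equation}\label{eq:B}
\iint\|f(x)-f(y)\|^2\,dx\,dy\le64\int\|f(x+h)-f(x)\|^2\,dx.
\end{equation}
\end{mthm}

\begin{mthm}\label{thm:C}
{\normalfont(1)} For every finite metric space $(X,d)$, the space $(X,\sqrt d)$ embeds isometrically into a flat torus.

{\normalfont(2)} Let $D_n\ge1$ satisfy $D_n\to\infty$ and $D_n/n\to0$. Then there is a Khot--Naor sequence with
$$C^{-1}D_n\le\mu(\Lambda_n)\le CD_n\qquad\text{and}\qquad\rho(\Lambda_n)\le CD_n^2,$$
where $C$ is an absolute constant, whose product contains an isometric copy of $(X,\sqrt d)$ for every finite metric space $(X,d)$. If $d$ takes rational values, the copy can be found in a single factor.
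\end{mthm}

The exponent $1/2$ in Theorem~\ref{thm:C} cannot be increased, even at the cost of bounded distortion, since flat tori have Markov type $2$ with constant $1$; see \cite{ANN,Zo1}. The next two corollaries answer (Q1)--(Q3).

\begin{mcor}\label{cor:D}
Let $(G_j)$ be the graphs of Theorem~\ref{thm:A}.
\begin{enumerate}
\item If $\rho(\Lambda_n)\le K$ for all $n$, then the $G_j$ are expanders with respect to $\T$ with constant $16\gamma_0K^2$, and $\T$ is not $\theta$-snowflake universal for any $\theta$. This applies to the Khot--Naor sequence $(\Theta_n)$.
\item For any $K_n\to\infty$ there is a Khot--Naor sequence, with $\rho(\Lambda_n)\le K_n$ for all large $n$, whose product is $1/2$-snowflake universal and admits no expanders. This remains true if the factors are dilated arbitrarily.
\item The $G_j$ are expanders with respect to every closed Riemannian manifold with $|\sec|\le1$, injectivity radius at least $1$ and diameter at most $D$. The constant is an absolute multiple of $D^2$.
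\end{enumerate}
\end{mcor}

\begin{mcor}\label{cor:E}
Let $\T$ be the product of any Khot--Naor sequence, and let $B$ be a Banach space of nontrivial type. Then $\T$ has no quasisymmetric embedding into $B$. If $\mu(\Lambda_n)\to\infty$ and $\mu(\Lambda_n)=n^{o(1)}$, then it has no coarse or uniform embedding into $B$ either.
\end{mcor}

\begin{rem}\label{rem:scale}
Some restriction on the scales is needed in the last assertion. If the factors are dilated fast enough, their Nash embeddings combine to a coarse embedding of $\T$ into Hilbert space. When $\mu(\Lambda_n)$ has order $n^\beta$ with $\beta>0$, our argument for a general Khot--Naor sequence covers only those $B$ for which $\alpha>\beta$, and we do not decide the remaining cases. For the sequences of Theorem~\ref{thm:C}, however, every $\beta\in(0,1)$ and every $B$ of nontrivial type are covered. Indeed, a space containing $(X,\sqrt d)$ isometrically for all finite $(X,d)$ has no coarse or uniform embedding into such a $B$, by \cite{MN1} (cf.~\cite{ANN}).
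\end{rem}

We comment on the origin of the methods. Theorem~\ref{thm:A} is proved by a local-to-global argument in the tradition of Garland~\cite{Ga}, which Izeki--Nayatani~\cite{IN} developed for CAT$(0)$ targets. Our targets have means only at small scales, and the values that fall outside a chart are treated much as in the theory of cosystolic expansion \cite{KKL,DD2}. Theorem~\ref{thm:B} rests on Pisier's link between type and holomorphic semigroups \cite{Pi1}. Mendel--Naor~\cite{MN2} used that link for a similar purpose on quotients of the discrete cube. The embedding in Theorem~\ref{thm:C}(1) is a weighted, mod $2$ version of the Abel--Jacobi map of a graph \cite{BHN}.

\section{Preliminaries}\label{sec:prelim}

The first lemma is needed for Theorem~\ref{thm:C}, and the rest of this section for Theorem~\ref{thm:A}. The lemma shows that the condition of Khot--Naor places no restriction on subtori.

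\begin{lem}\label{lem:ext}
Let $\Lambda_0\subset\R^m$ be a lattice, let $k\ge1$ be an integer and let $D>0$. Put $r:=k/(10D)$, and assume that
\begin{equation}\label{eq:ext}
\mu(\Lambda_0)\le c_0D,\qquad\mu(\Lambda_0^*)\le k/D,\qquad\#\{w\in\Lambda_0^*:|w|\le r\}<2^k.
\end{equation}
Then there is a lattice $\Lambda\subset\R^{m+k}$ such that $T_{\Lambda_0}$ embeds isometrically into $T_\Lambda$ and
$$\rho(\Lambda^*)\le C,\qquad C^{-1}D\le\mu(\Lambda)\le CD,\qquad\lambda(\Lambda)\ge\min\{\lambda(\Lambda_0),c_0D\},$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\Gamma:=(\sqrt k/D)\Theta_k$, so that $\Gamma^*=(D/\sqrt k)\Theta_k$. By \eqref{eq:vol}, a uniform point of $T_\Gamma$ lies within $r$ of the origin with probability at most $(5rD/k)^k=2^{-k}$.

Define a random linear map $A:\R^m\to\R^k$ by sending a basis of $\Lambda_0^*$ to independent uniform points of a fundamental domain of $\Gamma$. For each non-zero $w\in\Lambda_0^*$, the class of $Aw$ is uniform in $T_\Gamma$. By the last condition in \eqref{eq:ext}, we can fix $A$ so that
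\begin{equation}\label{eq:A}
\dist(Aw,\Gamma)>r\qquad\text{for all }w\in\Lambda_0^*\text{ with }0<|w|\le r.
\end{equation}
Set
$$\Lambda:=\{(u-A^{\mathsf T}g',\,g'):u\in\Lambda_0,\ g'\in\Gamma^*\}.$$
This is the image of $\Lambda_0\oplus\Gamma^*$ under a shear. Applying the inverse transpose of that shear to $\Lambda_0^*\oplus\Gamma$ gives
$$\Lambda^*=\{(w,\,Aw+g):w\in\Lambda_0^*,\ g\in\Gamma\}.$$
By \eqref{eq:A}, we have $\lambda(\Lambda^*)\ge\min\{r,\lambda(\Gamma)\}\ge\min\{1/10,c_0\}\,k/D$. Rounding one block of coordinates and then the other, we get
$$\mu(\Lambda^*)\le\mu(\Lambda_0^*)+\mu(\Gamma),\qquad\mu(\Lambda)\le\mu(\Lambda_0)+\mu(\Gamma^*).$$
Also $\mu(\Lambda)\ge\mu(\Gamma^*)$, since $\Lambda$ projects onto $\Gamma^*$. The bounds on $\rho(\Lambda^*)$ and $\mu(\Lambda)$ now follow from \eqref{eq:CT} and \eqref{eq:ext}.

A point of $\Lambda$ with $g'\ne0$ has distance at least $c_0D\ge\mu(\Lambda_0)$ from $\R^m\times\{0\}$. This gives the bound on $\lambda(\Lambda)$. It also shows that $\dist((x,0),\Lambda)=\dist(x,\Lambda_0)$ for all $x\in\R^m$, which is the isometric embedding.
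\end{proof}

Next we describe the graphs of Theorem~\ref{thm:A}. Consider a finite pure $2$-dimensional simplicial complex with a positive probability measure on its triangles. Let $(u,v,w)$ be the vertices of a random triangle, in uniformly random order. We write $\E^v$ and $\E^{vw}$ for the conditional expectations given $v$ and given $(v,w)$, and $\Var^v$ for the conditional variance given $v$. The complex is a \textit{two-sided $\eta$-local spectral expander} if every real function $\phi$ on its vertices satisfies
\begin{align}
\E\bigl|\E^v\phi(u)-\E\phi(u)\bigr|^2&\le\eta^2\Var\phi(u),\label{eq:glob}\\
\E^v\bigl|\E^{vw}\phi(u)-\E^v\phi(u)\bigr|^2&\le\eta^2\Var^v\phi(u)\qquad\text{for every }v.\label{eq:loc}
\end{align}
Both inequalities extend coordinatewise to functions with values in a Hilbert space.

\begin{thm}[Lubotzky--Samuels--Vishne~\cite{LSV}, Dinur--Kaufman~\cite{DK}]\label{thm:HDX}
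For every $\eta>0$ there are $N$ and a sequence of two-sided $\eta$-local spectral expanders whose numbers of vertices tend to infinity and whose $1$-skeleta are $N$-regular. The laws of $v$ and of $\{u,v\}$ are comparable to the uniform ones, with constants depending only on $\eta$.
\end{thm}

These are the $2$-skeleta of Ramanujan complexes of large dimension, weighted by the top faces. We shall need a special case of the bound for swap walks \cite{AJT,DD1}, whose proof is short.

\begin{lem}\label{lem:swap}
Let $g$ be a real function on the edges of a two-sided $\eta$-local spectral expander. Then $\Var\bigl(\E^vg(u,w)\bigr)\le2\eta^2\,\E g(u,w)^2$.
\end{lem}

\begin{proof}
Put $\phi(v):=\E^vg(u,w)-\E g(u,w)$ and $h(u,w):=\E^{uw}\phi(v)$. Inequality \eqref{eq:loc} at the vertex $u$ gives
$$\E^uh^2\le(\E^u\phi(v))^2+\eta^2\E^u\phi(v)^2.$$
Since $\E\phi=0$, averaging and using \eqref{eq:glob} yields $\E h^2\le2\eta^2\E\phi^2$. Finally,
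$$\E\phi^2=\E[\phi(v)g(u,w)]=\E[hg]\le\sqrt2\,\eta\,(\E\phi^2)^{1/2}(\E g^2)^{1/2}.\qedhere$$
\end{proof}

The last two lemmas concern charts. Note that $|\bar x-\bar y|\le d(x,y)\le2|\bar x-\bar y|$ in every chart.

\begin{lem}\label{lem:mean}
Let $U$ and $U'$ be $\epsilon$-charts, and let $Z$ be a finitely supported random point of $U\cap U'$. Suppose that its means $m$ in $U$ and $m'$ in $U'$ both lie in $U\cap U'$. Then
$$d(m,m')^2\le64\,\epsilon\,\E d(Z,b)^2\qquad\text{for every }b\in U.$$
\end{lem}

\begin{proof}
Let bars denote coordinates in $U$, and put $V:=\E|\bar Z-\bar m|^2$. Then $V\le\E d(Z,b)^2$. The point $m'$ minimizes the mean squared distance to $Z$ in the coordinates of $U'$, so
$$V+|\bar m-\bar m'|^2=\E|\bar Z-\bar m'|^2\le\E d(Z,m')^2\le(1+\epsilon)^2\E d(Z,m)^2\le(1+\epsilon)^4V.$$
Hence $|\bar m-\bar m'|^2\le15\epsilon V$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:few}
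Let $S$ be a set of at most $N$ points in an $\epsilon$-flat space. Let $0<\sigma\le1/N$ and $\delta:=\min\{d,\sigma\}$. Then there is a map $\psi$ from $S$ to a Hilbert space with
$$\tfrac14\delta(x,y)^2\le|\psi(x)-\psi(y)|^2\le2\delta(x,y)^2\qquad\text{for }x,y\in S.$$
\end{lem}

\begin{proof}
Join two points of $S$ when their distance is at most $\sigma$. Each component has diameter at most $1$, so it lies in a chart. The Gaussian kernel is positive definite. We can therefore choose $\psi$ with
$$\ip{\psi(x)}{\psi(y)}=\sigma^2\exp(-|\bar x-\bar y|^2/\sigma^2)$$
within each component, and with different components mapped to orthogonal subspaces. For points in different components, $|\psi(x)-\psi(y)|^2=2\sigma^2=2\delta(x,y)^2$. For points in the same component, use $\frac12\min\{t,1\}\le1-e^{-t}\le\min\{t,1\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\begin{proof}[Proof of Part (1)]
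Let $P$ be the set of edges of the complete graph on $X$. Give $\R^P$ the inner product for which the standard basis vectors $e_{xy}$ are orthogonal and $|e_{xy}|^2=d(x,y)$. Define
\begin{equation}\label{eq:LX}
\Lambda_X:=\Bigl\{c\in\Z^P:\sum_{y\ne x}c_{xy}\text{ is even for every }x\in X\Bigr\}.
\end{equation}
This lattice has full rank, because it contains $2\Z^P$. Fix $o\in X$, and define $F:X\to T_{\Lambda_X}$ by $F(o):=0$ and $F(x):=e_{ox}$ for $x\ne o$.

Let $x\ne y$. The coset $F(x)-F(y)$ consists of those $c\in\Z^P$ for which the sum in \eqref{eq:LX} is odd exactly at $x$ and $y$. For such a $c$, consider the subgraph formed by the edges with odd coefficient. Its only vertices of odd degree are $x$ and $y$, so it contains a simple path from $x$ to $y$. The coefficients along this path are non-zero integers, and the triangle inequality gives $|c|^2\ge d(x,y)$. Equality holds for $c=e_{xy}$. Thus the distance between $F(x)$ and $F(y)$ is $\sqrt{d(x,y)}$.
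\end{proof}

\begin{proof}[Proof of Part (2)]
List the finite metric spaces with rational distances and at least two points as $X_1,X_2,\dots$, each of them infinitely often. Fix $i$, and let $m$ be the rank of $\Lambda_0:=\Lambda_{X_i}$.

For all large $n$, the conditions \eqref{eq:ext} hold with $k=n-m$ and $D=D_n$. The first follows from $D_n\to\infty$ and the second from $D_n/n\to0$. For the third, $r\le n$, so the number of lattice points in question is $O(n^m)$. Moreover $\lambda(\Lambda_0)\ge1/D_n$ for large $n$.

Choose such values $n_1<n_2<\cdots$, one for each $i$, and let $\Lambda_{n_i}$ be the lattice given by Lemma~\ref{lem:ext}. For all other $n$, let $\Lambda_n:=(D_n/\sqrt n)\Theta_n$. This is a Khot--Naor sequence with the required bounds, and its $n_i$-th factor contains the square root of the metric of $X_i$.

Now let $(X,d)$ be any finite metric space, and fix $o\in X$. The pseudometrics on $X$ form a rational polyhedral cone, so $d$ is a non-negative combination of finitely many rational pseudometrics. Expanding the coefficients as series of non-negative rationals, we write $d=\sum_ld_l$ with each $d_l$ a non-zero rational pseudometric. After identifying points at $d_l$-distance zero, we obtain maps $F_l$ from $X$ into pairwise different factors of $\T$ with
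$$d(F_l(x),F_l(y))^2=d_l(x,y).$$
By translating, we may assume that $F_l(o)=0$. Then $(F_l)_l$, extended by zero in the remaining factors, takes values in $\T$ and embeds $(X,\sqrt d)$ isometrically.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

The heat semigroup of the torus mixes exponentially well at a time determined by $\lambda(\Lambda^*)$. Holomorphy will let us trade this for constant mixing at a much earlier time.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Passing to the complexification, we assume that $B$ is complex. Rescaling, we assume that $\lambda(\Lambda^*)=\sqrt n$. Let $\xi=(\xi_i)$ be a standard Gaussian vector in $\R^n$. By Pisier's theorem \cite{Pi1}, $B$ is $K$-convex. Hence there is $\kappa\ge1$, independent of $n$, such that the projection $F\mapsto\sum_i\xi_i\,\E[\xi_iF]$ has norm at most $\kappa$ on the Gaussian $L_2$ spaces with values in $B$ and in $B^*$; see \cite[Chapter 2]{Pi2}.

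Let $P_tf(x):=\E f(x+\sqrt t\,\xi)$, with generator $L=\Delta/2$, and write $\|\cdot\|_2$ for the norm of $L_2(T_\Lambda;B)$ or $L_2(T_\Lambda;B^*)$. At first let $f$ be a trigonometric polynomial. Gaussian integration by parts gives $\E[\xi_if(x+\sqrt s\,\xi)]=\sqrt s\,\partial_iP_sf(x)$. Therefore
$$\E\Bigl\|\sum_i\xi_i\,\partial_iP_sf\Bigr\|_2^2\le\frac{\kappa^2}s\|f\|_2^2,$$
and the same holds for a $B^*$-valued trigonometric polynomial $g$. Consequently
$$|\ip{LP_{2s}f}g|=\frac12\Bigl|\E\Bigl\langle\sum_i\xi_i\,\partial_iP_sf,\sum_i\xi_i\,\partial_iP_sg\Bigr\rangle\Bigr|\le\frac{\kappa^2}{2s}\|f\|_2\|g\|_2.$$
Thus $\|LP_t\|\le\kappa^2/t$, and so
$$\|L^kP_t\|\le\|LP_{t/k}\|^k\le(\kappa^2k/t)^k\le k!\,(e\kappa^2/t)^k.$$

The function $z\mapsto P_zf$ is entire. Its Taylor series at $t>0$ shows that $\|P_zf\|_2\le2\|f\|_2$ whenever $|z-t|\le t/(2e\kappa^2)$. Define $\alpha:=\pi^{-1}\arcsin(1/(2e\kappa^2))$, so that $0<\alpha<1/10$. Taking the union of these discs, we obtain
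\begin{equation}\label{eq:sector}
\|P_zf\|_2\le2\|f\|_2\qquad\text{if }|\arg z|\le\pi\alpha.
\end{equation}

Assume now that $f$ has mean zero. By comparing volumes, at most $(2j+3)^n$ points of $\Lambda^*$ have length less than $(j+1)\sqrt n$. Each Fourier coefficient of $f$ has norm at most $\|f\|_2$. Hence, for $t\ge1$,
\begin{equation}\label{eq:mix}
\|P_tf\|_2\le\sum_{j\ge1}(2j+3)^ne^{-2\pi^2j^2n}\|f\|_2\le e^{-n}\|f\|_2.
\end{equation}

The function $z(s):=(\sin s)^{2\alpha}$ maps the strip $0\le\operatorname{Re}s\le\pi/2$ into the closed sector in \eqref{eq:sector}, and it maps the line $\operatorname{Re}s=\pi/2$ into $[1,\infty)$. Apply the three lines theorem to $P_{z(s)}f$ at $s=\pi/n$. With $t:=z(\pi/n)\le2n^{-2\alpha}$, the bounds \eqref{eq:sector} and \eqref{eq:mix} give
$$\|P_tf\|_2\le2e^{-2}\|f\|_2\le\tfrac12\|f\|_2.$$
By density, this holds for all $f\in L_2(T_\Lambda;B)$ of mean zero. It suffices to prove the theorem for such $f$, and for them $\|f\|_2\le2\|f-P_tf\|_2$.

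Put $\tau:=\sqrt{nt}$. The function $\omega(h):=\|f(\cdot+h)-f\|_2$ is continuous and subadditive. Let $h$ maximize it on the ball $\{|h|\le\tau\}$. Then $\omega(h')\le(1+|h'|/\tau)\,\omega(h)$ for all $h'\in\R^n$, whence
$$\|f-P_tf\|_2\le\E\,\omega(\sqrt t\,\xi)\le2\omega(h).$$
The left side of \eqref{eq:B} is therefore at most $4\|f\|_2^2\le64\,\omega(h)^2$. Finally $\sqrt n=36\rho(\Lambda^*)r(\Lambda)$, so $\tau\le51\rho(\Lambda^*)n^{-\alpha}r(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Suppose that $f:\T\to B$ is an embedding of one of the three kinds. We restrict it to the $n$-th factor and let $n\to\infty$. Write $r_n:=r(\Lambda_n)$, write $I_n$ for the left side of \eqref{eq:B}, and let $h_n$ be given by Theorem~\ref{thm:B}. Note that $|h_n|/r_n=O(n^{-\alpha})$.

Let $f$ be quasisymmetric. Then it is continuous and $I_n>0$. There are numbers $\zeta_n\to0$ such that
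$$\|f(x+h_n)-f(x)\|\le\zeta_n\|f(x)-f(y)\|\qquad\text{whenever }d(x,y)>r_n.$$
Average the square of this inequality over such pairs. Proposition~\ref{prop:r} and \eqref{eq:B} give $I_n\le128\zeta_n^2I_n$, which is absurd for large $n$.

Under the additional assumption on $\mu(\Lambda_n)$, Proposition~\ref{prop:r} gives $r_n\to\infty$ and $|h_n|\to0$. If $f$ is a uniform embedding, the right side of \eqref{eq:B} tends to zero while $I_n$ stays bounded below. If $f$ is a coarse embedding, partition the factor into finitely many Borel sets of diameter at most $1$, and replace $f$ on each set by one of its values there. Theorem~\ref{thm:B}, applied to this simple function, gives $\frac12\theta_-(r_n-2)^2\le64\,\theta_+(3)^2$ for large $n$. Both conclusions are impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Put $\eta:=10^{-3}$ and $\epsilon:=10^{-6}$. Let $G_j$ be the $1$-skeleta of the complexes in Theorem~\ref{thm:HDX}, and let $N$ be their degree. Fix one of these complexes and an $\epsilon$-flat space $(Y,d)$. Set
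$$\sigma:=\frac1{8N},\qquad\delta:=\min\{d,\sigma\}.$$
Then $\delta$ is a metric on $Y$. For a map $f$ from the vertices to $Y$, define its energy by $\En(f):=\E\,\delta(f(u),f(w))^2$. The main point is that a map of small energy can be smoothed.

\begin{lem}\label{lem:smooth}
If $\En(f)\le\eta^2\sigma^2$, then there is a map $f'$ with
$$\En(f')\le\tfrac14\En(f)\qquad\text{and}\qquad\E\,\delta(f(v),f'(v))^2\le13^2\,\En(f).$$
\end{lem}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal D(f):=\E\,\delta(f(v),f(v'))^2$, where $v'$ is an independent copy of $v$. We claim that $\mathcal D(f)\le10^6\En(f)$. This is clear if $\En(f)>\eta^2\sigma^2$, since $\mathcal D(f)\le\sigma^2$.

Otherwise, iterating Lemma~\ref{lem:smooth} gives maps $f_0=f,f_1,f_2,\dots$ with $\En(f_k)\le4^{-k}\En(f)$. By the triangle inequality,
$$\mathcal D(f)^{1/2}\le\mathcal D(f_k)^{1/2}+2\sum_{i\ge0}13\cdot2^{-i}\En(f)^{1/2}.$$
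The graph is finite, and it is connected by \eqref{eq:glob}. Hence $\En(f_k)\to0$ forces $\mathcal D(f_k)\to0$. We obtain $\mathcal D(f)\le52^2\En(f)$, which proves the claim.

The theorem follows, because $\sigma\min\{d,1\}\le\delta\le\min\{d,1\}$ and the laws of $v$ and $\{u,w\}$ are comparable to the uniform ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Write $\En:=\En(f)$, and let $e(v):=\E^v\delta(f(u),f(w))^2$ be the energy of $f$ on the link of $v$. Then $\E e(v)=\En$. Apply Lemma~\ref{lem:swap} to $g(u,w)=\delta(f(u),f(w))^2$, which satisfies $\E g^2\le\sigma^2\En$. Together with the hypothesis, it gives
\begin{equation}\label{eq:e2}
\E e(v)^2\le\En^2+2\eta^2\sigma^2\En\le3\eta^2\sigma^2\En.
\end{equation}
We proceed in four steps.

\begin{step}
For each vertex $v$ there is a point $b(v)\in Y$ with
\begin{equation}\label{eq:b}
\E^v\delta(f(u),b(v))^2\le16e(v).
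\end{equation}
\end{step}

Apply Lemma~\ref{lem:few} to the values of $f$ at the $N$ neighbors of $v$, and put $\phi:=\psi\circ f$. By \eqref{eq:loc},
$$\E^v|\phi(u)-\phi(w)|^2\ge2(1-\eta)\Var^v\phi(u)\ge\Var^v\phi(u).$$
Hence $\Var^v\phi(u)\le2e(v)$. If $u'$ is an independent copy of $u$ given $v$, then
$$\E^v\delta(f(u),f(u'))^2\le8\Var^v\phi(u)\le16e(v).$$
So we may take $b(v):=f(u')$ for a suitable neighbor $u'$.

We can now define $f'$. Call a neighbor $u$ of $v$ an \textit{outlier for $v$} if $d(f(u),b(v))>\sigma$, and let $\chi_v$ be the indicator function of the outliers. Put $f_v(u):=b(v)$ if $u$ is an outlier for $v$, and $f_v(u):=f(u)$ otherwise. Then \eqref{eq:b} reads
\begin{equation}\label{eq:split}
\E^vd(f_v(u),b(v))^2+\sigma^2\E^v\chi_v(u)\le16e(v).
\end{equation}
Fix a chart $U_v$ containing the closed unit ball about $b(v)$. Let $f'(v)$ be the mean in $U_v$ of $f_v(u)$ given $v$. Likewise, let $m(v,w)$ be the mean in $U_v$ of $f_v(u)$ given $(v,w)$.

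\begin{step}
We have $\E\,\delta(f(v),f'(v))^2\le13^2\En$ and
\begin{equation}\label{eq:near}
\E\,d(f'(v),m(v,w))^2\le(8\eta)^2\En.
\end{equation}
\end{step}

By \eqref{eq:split} and Jensen's inequality in the chart, $d(b(v),f'(v))\le8\sqrt{e(v)}$. Pass from $f(v)$ to $f'(v)$ through $f(u)$ and $b(v)$. The three $\delta$-distances have $L_2$ norms at most $\sqrt\En$, $4\sqrt\En$ and $8\sqrt\En$, which proves the first assertion.

In the coordinates of $U_v$, the conditional variance of $f_v(u)$ given $v$ is at most $16e(v)$, again by \eqref{eq:split}. Hence \eqref{eq:loc} gives $\E^vd(f'(v),m(v,w))^2\le4\eta^2\cdot16e(v)$. Averaging over $v$ proves \eqref{eq:near}.

It remains to compare the two means attached to an edge. Put
$$p(v,w):=\E^{vw}\chi_v(u),\qquad s(v,w):=\E^{vw}d(f_v(u),b(v))^2.$$

\begin{step}
For every edge $\{v,w\}$,
\begin{equation}\label{eq:two}
\delta(m(v,w),m(w,v))\le8\sigma\bigl(p(v,w)+p(w,v)\bigr)+8\sqrt{\epsilon\,s(v,w)}.
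\end{equation}
\end{step}

If $d(b(v),b(w))>2\sigma$, then every common neighbor is an outlier for $v$ or for $w$. Thus $p(v,w)+p(w,v)\ge1$, and \eqref{eq:two} follows from $\delta\le\sigma$.

Suppose that $d(b(v),b(w))\le2\sigma$. Then every $f_v(u)$ is within $3\sigma$ of $b(w)$, so it lies in $U_w$. Let $m'$ be the mean in $U_w$ of $f_v(u)$ given $(v,w)$. We have $d(m(v,w),b(v))\le2\sigma$ and $d(m',b(w))\le6\sigma$. Since $8\sigma\le1$, both means lie in $U_v\cap U_w$, and Lemma~\ref{lem:mean} gives
$$d(m(v,w),m')\le8\sqrt{\epsilon\,s(v,w)}.$$
The points $f_v(u)$ and $f_w(u)$ coincide unless $u$ is an outlier for $v$ or for $w$, and their distance never exceeds $4\sigma$. Comparing their means in $U_w$, we find
$$d(m',m(w,v))\le8\sigma\bigl(p(v,w)+p(w,v)\bigr).$$
This proves \eqref{eq:two}.

\begin{step}
We have $\En(f')\le\En/4$.
\end{step}

Put $p(v):=\E^v\chi_v(u)$, so that $\sigma^2p(v)\le16e(v)$ by \eqref{eq:split}. Applying \eqref{eq:loc} to $\chi_v$ gives $\E^vp(v,w)^2\le p(v)^2+\eta^2p(v)$. By \eqref{eq:e2},
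$$\sigma^2\E p(v,w)^2\le\frac{256}{\sigma^2}\E e(v)^2+16\eta^2\En\le(28\eta)^2\En.$$
Also $\E s(v,w)\le16\En$. Now pass from $f'(v)$ to $f'(w)$ through $m(v,w)$ and $m(w,v)$. By \eqref{eq:near} and \eqref{eq:two},
$$\En(f')^{1/2}\le\bigl(2\cdot8\eta+8\cdot2\cdot28\eta+32\sqrt\epsilon\bigr)\En^{1/2}=0.496\,\En^{1/2}.$$
The lemma is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
For Part (1), dilate a factor so that $\lambda(\Lambda_n)=4$. It is then $0$-flat and has diameter at most $4K$, where $4K\ge2$. Thus $\min\{d,1\}\le d\le4K\min\{d,1\}$, and Theorem~\ref{thm:A} gives \eqref{eq:exp} with constant $16\gamma_0K^2$. Undo the dilation and sum over $n$. Part (3) follows in the same way from Example~\ref{ex:flat}.

For Part (2), use Theorem~\ref{thm:C} with $D_n$ growing so slowly that $CD_n^2\le K_n$ for large $n$. Rational metrics are dense, and the square root of each of them lies in a single factor. So snowflake universality is unaffected by dilating the factors.
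\end{proof}

\section{Applications}\label{sec:app}

Gromov~\cite[Section $1.19_+$]{Gr} asked which finite metric spaces occur in spaces of non-negative curvature. Theorem~\ref{thm:C} gives a sufficient condition that involves only triples of points.

\begin{prop}
Let $(X,d)$ be a finite metric space in which every Euclidean comparison angle is at most $\pi/2$. Then $X$ embeds isometrically into a flat torus of dimension $\binom{|X|}2$.
\end{prop}

\begin{proof}
By the law of cosines, the hypothesis says that $d^2$ is a metric. Apply the construction \eqref{eq:LX} to $d^2$.
\end{proof}

Our second application shows that the dependence on $K$ in Corollary~\ref{cor:D} has the right order, whichever graphs are used.

\begin{prop}
Let $K\ge3$. Suppose that a sequence of graphs consists of expanders with constant $\gamma$ with respect to every flat torus $T_\Lambda$ with $\rho(\Lambda)\le K$. Then $\gamma\ge K^2/9$.
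\end{prop}

\begin{proof}
Put $R:=K/3$. Let $X$ be the vertex set of the $j$-th graph, with the graph metric truncated at $R^2$. The lattice $\Lambda_X$ of \eqref{eq:LX} satisfies $\lambda(\Lambda_X)\ge1$. We enlarge it by the method of Rogers~\cite{Ro}.

Suppose that a lattice $\Lambda$ has $\mu(\Lambda)>3R$. A point at distance $\mu(\Lambda)$ from $\Lambda$ lies within $\mu(\Lambda)/3$ of some $v\in\frac13\Lambda$, and then $\dist(v,\Lambda)>2R$. The set $\Lambda\cup(v+\Lambda)\cup(-v+\Lambda)$ is a lattice, and all its new vectors are longer than $2R$.

Repeat this operation, starting from $\Lambda_X$. Each step divides the covolume by $3$ and preserves $\lambda\ge1$, so the process stops. The final lattice $\Lambda$ has $\rho(\Lambda)\le3R=K$. Since $|e_{xy}|\le R$ and the vectors of $\Lambda\setminus\Lambda_X$ are longer than $2R$, the map $F$ of Section~\ref{sec:C} still embeds $(X,\sqrt d)$ isometrically into $T_\Lambda$.

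For this map, the right side of \eqref{eq:exp} is at most $\gamma$. The left side tends to $R^2$ as $j\to\infty$, because the degree is bounded.
\end{proof}

\end{document}
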